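\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\nd}{\noindent}
\newcommand{\sm}{\setminus}
\newcommand{\zero}{{\bf 0}}
\newcommand{\R}{{\bf R}}
\newcommand{\Q}{{\bf Q}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\e}{{\bf e}}
\newcommand{\w}{{\bf w}}
\newcommand{\bu}{{\bf u}}
\newcommand{\Zn}{\Z_{\ge 0}}
\newcommand{\Rn}{\R_{\ge 0}}
\newcommand{\x}{\boldsymbol{x}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\kx}{k[\x]}
\newcommand{\kxx}{k[\x^{\pm 1}]}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\sA}{\mathscr{A}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\sF}{\mathscr{F}}
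\newcommand{\sG}{\mathscr{G}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fw}{\mathfrak{w}}
\newcommand{\p}{{\preceq}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\degp}{\operatorname{deg}_{\preceq}}
\newcommand{\degw}{\operatorname{deg}_{\w}}
\newcommand{\rinp}{\operatorname{in}_{\preceq}}
\newcommand{\rinw}{\operatorname{in}_{\w}}
\newcommand{\Inp}{\operatorname{In}_{\preceq}}

\begin{document}

\title[Initial algebras of glued subalgebras]{Criteria for finite generation of the initial algebras of glued subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuroda constructed finitely generated subalgebras of a Laurent polynomial ring by gluing faces of a larger algebra. He proved that their initial algebras are not finitely generated if the order satisfies a positivity hypothesis. We drop this hypothesis and give necessary and sufficient conditions for finite generation. For negative degree orders, the condition is that certain analytic branches meet only at one point. This condition is necessary for every archimedean order, but not for every order.

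We then allow arbitrary finite birational gluings. In positive characteristic, a polynomial subalgebra has a finite SAGBI basis for an archimedean monomial order if and only if its normalization has one and the initial ideal of the gluing relation satisfies an explicit condition. Over a finite field, the obstruction behind Kuroda's examples is the only one.
\end{abstract}

\maketitle

\section{Introduction}

Fix a field $k$. We write $\kxx$ for the ring of Laurent polynomials in $x_1,\dots,x_n$, and $\kx$ for its polynomial subring. Let $\Omega$ be the set of translation-invariant total orders on $\Z^n$. Given $\p\in\Omega$, we denote by $\degp f$ the largest exponent occurring in $f\ne0$, and by $\rinp f$ the corresponding term. For $V\subset\kxx$, put $\degp V:=\{\degp f\mid 0\ne f\in V\}$. If $A$ is a $k$-subalgebra, then $\degp A$ is a monoid, and the monomials with exponents in it span the {\it initial algebra} $\rinp A$. For $A\subset\kx$ and a monomial order $\p$, finite generation of $\degp A$ means that $A$ has a finite SAGBI basis in the sense of Robbiano--Sweedler~\cite{RS} and Kapur--Madlener~\cite{KM}.

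This can fail for finitely generated $A$, as $k[x_1+x_2,x_1x_2,x_1x_2^2]$ shows \cite{RS}, and Sturmfels \cite[Chap.~11]{Sturmfels} asked for criteria. The answer is known for invariant rings of permutation groups and for multiplicative invariants (G\"obel~\cite{Gob}, Kuroda~\cite{Kuroda02}, Reichstein~\cite{Reich}, Thi\'ery--Thomass\'e~\cite{TT}). The work closest to ours is Kuroda's paper~\cite{K}. He starts with an algebra $\sB$ having $r\ge2$ faces $\phi_1(R),\dots,\phi_r(R)$, all isomorphic to one domain $R$, and glues them to obtain a subalgebra $\sA$. His main theorem \cite[Thm.~2.4]{K} states that $\degp\sA$ is not finitely generated if
\begin{equation}\label{eq:K}
\min\nolimits_{\p}(\degp\phi_i(R))=\zero\quad\text{for some }i.
\end{equation}
He also shows that $\degp\sA$ can be finitely generated when (\ref{eq:K}) fails \cite[Example~5.1]{K}. Higashitani--Tani~\cite{HT} later gave further non-finitely generated initial algebras in two variables.

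We extend Kuroda's theorem in two directions. First, we allow every order and give necessary and sufficient conditions (Theorem~\ref{thm:iff}). Each $\phi_i$ determines an analytic branch of $\operatorname{Spec}R$, and the relative position of these branches is the main invariant (Theorem~\ref{thm:branch}). For instance, if $R$ is normal, then $\degp\sA$ is not finitely generated for any archimedean order, whether or not (\ref{eq:K}) holds. One might expect the same for all orders. This is false, even when $R$ is a polynomial ring (Theorem~\ref{thm:counter}).

Second, we allow every finite birational extension $A\subset B$ in $\kx$. In positive characteristic, we determine when a finite SAGBI basis for an archimedean monomial order descends from $B$ to $A$ (Theorem~\ref{thm:glue}). In that characteristic, this reduces the existence of a finite SAGBI basis for some monomial order to conditions on the normalization and on one explicit ideal. The proof adapts the induction by normalization, conductor and Frobenius used by Koll\'ar~\cite{Kollar} to construct quotients by finite equivalence relations; compare Keel's theorem on semiampleness~\cite{Keel}. An analogous descent problem for affinoid algebras, going back to Liu, is studied by Temkin~\cite{Temkin}.

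We do not solve Sturmfels' problem in general. Our criteria presuppose the answer for the larger algebra. Moreover, in characteristic zero, and for non-archimedean monomial orders, the condition of Theorem~\ref{thm:glue} is necessary but not sufficient (Example~\ref{ex:char}), and we have no replacement for it.

Section~\ref{sect:main} recalls the construction and states the results. Section~\ref{sect:prel} collects lemmas. Sections~\ref{sect:proof1} and~\ref{sect:proof2} contain the proofs of the criteria, and Section~\ref{sect:ex} contains examples, including the proof of Theorem~\ref{thm:counter}.

\medskip

\nd{\bf Notation}\quad
We write $\supp f$ for the set of exponents of $f$, and $\supp V$ for the union of these sets over $f\in V$. The convex cone generated by $S\subset\R^n$ is $\Rn S$, and $\e_1,\dots,\e_n$ are the unit vectors. Let $\cW$ be the dense set of $\w\in\R^n$ whose entries are linearly independent over $\Q$. Comparing the values $\w\cdot\ba$ defines an order $o(\w)\in\Omega$. We call such orders {\it archimedean}, and use the subscript $\w$ in place of $o(\w)$. Put $d_\w(f):=\w\cdot\degw f$ and $d_\w(0):=-\infty$. For a finite set $\sF\subset\Z^n$, let $\cW_{\sF,\p}$ be the set of $\w\in\cW$ such that $o(\w)$ and $\p$ agree on $\sF$.

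\section{Construction and main results}\label{sect:main}

We recall the construction of \cite[\S2]{K}. Let $C\subset\R^n$ be a convex cone, and let $\omega_1,\dots,\omega_r\in\R^n$ satisfy $\omega_i\cdot\ba\ge0$ for all $\ba\in C$, where $r\ge2$. Put
$$
C_i:=\{\ba\in C\mid\omega_i\cdot\ba=0\},\qquad
C_i^\circ:=C_i\sm\bigcup_{j\ne i}C_j,\qquad
C^\circ:=C\sm\bigcup_jC_j.
$$
The data of the construction are the following.

\smallskip
\nd(A1) A finitely generated $k$-domain $R$ with an ideal $I\ne0$ such that $R=k\oplus I$.

\nd(A2) Embeddings $\phi_1,\dots,\phi_r:R\to\kxx$ of $k$-algebras with $\supp\phi_i(I)\subset C_i^\circ$.

\nd(A3) A finite set $U\subset\kxx$ with $\supp U\subset C^\circ$.
\smallskip

Let $\sB$ be the $k$-algebra generated by $U$ and all $\phi_i(I)$. Let $J\ne0$ be its ideal generated by $U$ and all $\phi_i(I)\phi_j(I)$ with $i\ne j$. Put $\phi:=\phi_1+\dots+\phi_r$ and $V:=\phi_1(I)\oplus\dots\oplus\phi_r(I)$. Then $\supp J\subset C^\circ$, and
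$$
\sA:=k\oplus\phi(I)\oplus J\ \subset\ \sB=k\oplus V\oplus J
$$
is a finite birational extension of finitely generated $k$-algebras \cite[\S2]{K}. The sets $\{\zero\},C_1^\circ,\dots,C_r^\circ,C^\circ$ are disjoint. Hence, for every $\p\in\Omega$,
\begin{equation}\label{eq:deg}
\begin{aligned}
\degp\sA&=\{\zero\}\sqcup\degp\phi(I)\sqcup\degp J,\\
\degp\sB&=\{\zero\}\sqcup\degp V\sqcup\degp J,\qquad
\degp V=\bigsqcup_i\degp\phi_i(I).
\end{aligned}
\end{equation}

Our criteria involve three notions. The first is due to Kuroda \cite[Def.~4.1]{K}. We say that $\phi_i$ is {\it $\p$-complete} if there are $p_1,\dots,p_s\in I\sm\{0\}$ with $\degp\phi(p_l)=\degp\phi_i(p_l)$ whose degrees generate the cone $\Rn(\degp\phi_i(R))$.

The second is a number. For $\w\in\cW$, put $V_N:=\{f\in V\mid d_\w(f)\le-N\}$ and
$$
\delta_\w:=\sup_N\ \dim_kV/(\phi(I)+V_N).
$$
It counts the linear obstructions to approximating a tuple $(\phi_1(p_1),\dots,\phi_r(p_r))$ by $(\phi_1(p),\dots,\phi_r(p))$ with a single $p\in I$.

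The third does not depend on the order. Choose finitely many elements of $I$ generating the $k$-algebra $R$. Let $\sG$ be the set of exponents of their images under $\phi_1,\dots,\phi_r$, and $M$ the monoid generated by $\sG$. The vector $\omega:=\sum_i\omega_i$ is positive on $\sG$. So the formal sums of terms with exponents in $M$ form a domain $k[[M]]$. Let $\widehat R$ be the $I$-adic completion of $R$, with maximal ideal $\widehat I$. Each $\phi_i$ extends to a homomorphism $\widehat\phi_i:\widehat R\to k[[M]]$, and
\begin{equation}\label{eq:cont}
\text{every exponent of an element of $\widehat\phi_i(\widehat I^{\,e})$ is a sum of at least $e$ elements of $\sG$.}
\end{equation}
We call $\fp_i:=\ker\widehat\phi_i$ the {\it branch} of $\phi_i$. It is a minimal prime of $\widehat R$ by Lemma~\ref{lem:branch}. The branches are {\it separated} if $\widehat R/(\fp_i+\fp_j)$ is Artinian for all $i\ne j$. Since $\dim R\ge1$, separated branches are distinct.

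We call $\p$ a {\it negative degree order} if there is $\bu\in\R^n$, negative on $\supp\phi(I)$, such that $\bu\cdot\ba<\bu\cdot\bb$ implies $\ba\prec\bb$. Such orders always exist, as one may take $\bu=-\omega$.

\begin{thm}\label{thm:iff}
Let $\p\in\Omega$. If $\degp\sB$ is not finitely generated, then neither is $\degp\sA$. If $\degp\sB$ is finitely generated, then the following hold.

\nd{\rm(i)} $\degp\sA$ is finitely generated if and only if all $\phi_i$ are $\p$-complete.

\nd{\rm(ii)} For $\p=o(\w)$, it is finitely generated if and only if $\delta_\w<\infty$.

\nd{\rm(iii)} For a negative degree order, it is finitely generated if and only if the branches are separated.
\end{thm}

The ``only if'' part of (i) is \cite[Thm.~4.2]{K}. The next theorem gives obstructions that do not refer to $\sB$. Call a $k$-subalgebra $P\subset\kxx$ {\it $\p$-stable} if there is a finite set $\sF$ such that $\degw P\subset\Rn(\degp P)$ for all $\w\in\cW_{\sF,\p}$.

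\begin{thm}\label{thm:branch}
Let $\p\in\Omega$ be such that $\degp\sA$ is finitely generated.

\nd{\rm(i)} Fix $i$, and assume that $\p$ is archimedean or that $\phi_i(R)$ is $\p$-stable. Then $\degp\phi_i(R)$ has an element $\prec\zero$, and $\fp_i\ne\fp_j$ for all $j\ne i$.

\nd{\rm(ii)} If $\p$ is archimedean, or if all $\phi_i(R)$ are $\p$-stable, then the branches are separated.
\end{thm}

In this situation each $\degp\phi_i(R)$ is finitely generated, so (\ref{eq:K}) implies stability of $\phi_i(R)$ by Lemma~\ref{lem:stable}. Thus the first conclusion of (i) contains Kuroda's theorem. The conclusions about branches give the following.

\begin{cor}\label{cor:normal}
Assume that $\widehat R$ is a domain, as is the case when $R$ is normal. Then $\degp\sA$ is not finitely generated for any archimedean order or any negative degree order. If moreover the normalization of some $\phi_i(R)$ is spanned by monomials, then $\degp\sA$ is not finitely generated for any $\p\in\Omega$.
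\end{cor}

The last assertion applies to \cite[Examples 2.7, 5.2 and 5.3]{K}. It fails without the additional hypothesis.

\begin{thm}\label{thm:counter}
Let $k$ be infinite. There are data {\rm(A1)--(A3)} with $n=8$, $r=2$ and $R$ a polynomial ring in four variables, and an order $\p\in\Omega$, such that $\degp\sA$ is finitely generated.
\end{thm}

We turn to arbitrary gluings. Let $A\subset B\subset\kx$ be finitely generated $k$-algebras with the same field of fractions, and with $B$ finite over $A$. For example, $A$ may be any finitely generated subalgebra and $B$ its normalization. Let $\p$ be a monomial order. Using a second set of variables $\y$, regard $B\otimes_kB$ as a subring of $k[\x,\y]$. Let $\fd$ be its ideal generated by $f(\x)-f(\y)$ for $f\in A$.

Grade $k[\x,\y]$ by giving $\x^{\ba}\y^{\bb}$ the degree $\ba+\bb$, and let $\Inp F$ be the homogeneous component of $F\ne0$ of $\p$-largest degree. The forms $\Inp F$ with $F\in\fd\sm\{0\}$ span a graded ideal $\Inp\fd$ of $B^*:=\rinp B\otimes_k\rinp B$. Consider the following conditions.

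\smallskip
\nd(P1) $\degp A$ is finitely generated.

\nd(P2) $\degp B$ is finitely generated, and for each $\ba\in\degp B$ there is $m\ge1$ with $\x^{m\ba}-\y^{m\ba}\in\sqrt{\Inp\fd}$.

\nd(P3) $\degp B$ is finitely generated, and $B^*/\Inp\fd$ is finite over $\rinp B\otimes1$.

\begin{thm}\label{thm:glue}
{\rm(i)} We always have {\rm(P1)} $\Rightarrow$ {\rm(P2)} $\Rightarrow$ {\rm(P3)}.

\nd{\rm(ii)} If $\operatorname{char}k>0$ and $\p$ is archimedean, then {\rm(P1)} and {\rm(P2)} are equivalent.

\nd{\rm(iii)} If $k$ is algebraic over a finite field, then {\rm(P2)} and {\rm(P3)} are equivalent.
\end{thm}

Kuroda's polynomial subalgebras violate (P3); see Remark~\ref{rem:K}. So, for archimedean orders over a finite field, theirs is the only obstruction to descending a finite SAGBI basis from $B$ to $A$.

\begin{cor}\label{cor:some}
Let $\operatorname{char}k>0$. Then $A$ has a finite SAGBI basis for some monomial order if and only if {\rm(P2)} holds for some monomial order.
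\end{cor}

If $B=\kx$, then (P3) says that $k[\x,\y]/(\Inp\fd+(x_1,\dots,x_n))$ has finite dimension over $k$. A universal Gr\"obner basis of $\fd$ yields the finitely many ideals $\Inp\fd$ (cf.~\cite[Chap.~1]{Sturmfels}). Hence, over a finite field, one can decide whether a given subalgebra with normalization $\kx$ has a finite SAGBI basis for some monomial order.

\section{Preliminaries}\label{sect:prel}

We use three facts from \cite[Lem.~3.1, Lem.~3.3 and Prop.~3.5]{K}.

\begin{lem}\label{lem:K}
{\rm(i)} Let $S\subset\Z^n$ be a monoid such that $\Rn S$ is generated by $\ba_1,\dots,\ba_s\in S$. Then $S=\sum_l\Zn\ba_l+F$ for a finite set $F\subset S$. In particular, $S$ is finitely generated.

\nd{\rm(ii)} $\cW_{\sF,\p}\ne\emptyset$ for every finite set $\sF$ and every $\p\in\Omega$.

\nd{\rm(iii)} Let $P\subset\kxx$ be a $k$-subalgebra such that $\degp P$ is finitely generated and has minimum $\zero$. Then there is a finite set $\sF$ such that $\degw P=\degp P$ for all $\w\in\cW_{\sF,\p}$.
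\end{lem}

The limit argument in the next lemma is taken from the proof of \cite[Thm.~4.2]{K}.

\begin{lem}\label{lem:cond}
Let $A\subset B$ be $k$-subalgebras of $\kxx$ such that $A$ contains a nonzero ideal of $B$. Then $\degp A$ is finitely generated if and only if $\degp B$ is finitely generated and contained in $\Rn(\degp A)$. In this case, each element of $\degp B$ has a positive multiple in $\degp A$.
\end{lem}

\begin{proof}
Take $g\ne0$ with $gB\subset A$. For $0\ne f\in B$, we have $\degp f=\lim_l l^{-1}\degp(gf^l)$. If $\degp A$ is finitely generated, then its cone is closed, and so contains $\degp B$. Thus, under either condition, the two monoids have the same cone, and it is generated by a finite subset of $\degp A$. The equivalence follows from Lemma~\ref{lem:K}~(i). For the last assertion, a rational point of this cone is a nonnegative rational combination of those generators.
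\end{proof}

Subduction need not terminate when $\p$ is not a well-order, but it converges in the following situation. Fix $\w\in\cW$. Call a family of Laurent polynomials $g_{\ba}$ with $\degw g_{\ba}=\ba$ {\it uniform} if there is $\epsilon>0$ such that $d_\w(g_{\ba}-\rinw g_{\ba})\le\w\cdot\ba-\epsilon$ for all $\ba$. This holds if all $g_{\ba}$ are products of elements of one finite set.

\begin{lem}\label{lem:sub}
Let $W\subset\kxx$ be a $k$-subspace, and $(g_{\ba})_{\ba\in\degw W}$ a uniform family in $W$. For every $f\in W$ and every $N$, there is a linear combination $g$ of elements $g_{\ba}$ with $\w\cdot\ba\le d_\w(f)$ such that $d_\w(f-g)\le-N$.
\end{lem}

\begin{proof}
Assume $f\ne0$ and put $\lambda:=d_\w(f)$. Only finitely many terms of $f$ have weight in $(\lambda-\epsilon,\lambda]$. Subtracting a multiple of some $g_{\ba}$ removes the largest of them, and otherwise changes only terms of weight at most $\lambda-\epsilon$. After finitely many such steps, $d_\w$ has dropped by at least $\epsilon$. Now repeat.
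\end{proof}

\begin{lem}\label{lem:branch}
{\rm(i)} $\fp_i$ is a minimal prime of $\widehat R$.

\nd{\rm(ii)} Given $\w\in\cW$ and $e\ge1$, there is $N$ such that every $p\in R$ with $d_\w(\phi_i(p))\le-N$ lies in $\fp_i+\widehat I^{\,e}$.
\end{lem}

\begin{proof}
(i) Take $\w\in\cW$ negative on $\sG$. Then $-d_\w$ is a valuation of $k(\x)$ of rational rank $n$. Rational rank grows by at most the transcendence degree in a field extension, so its restriction to $\phi_i(R)$ has rational rank at least $\dim R$. It is also defined on $k[[M]]$, and there it induces a valuation dominating $\widehat R/\fp_i$. The rational rank of a valuation dominating a Noetherian local domain is at most the dimension of the domain (see \cite{Abh} for both inequalities). Hence $\dim\widehat R/\fp_i\ge\dim R=\dim\widehat R$.

(ii) Let $\mathfrak b_t$ be the ideal of those $p\in\widehat R$ for which all exponents $\ba$ of $\widehat\phi_i(p)$ satisfy $\omega\cdot\ba\ge t$. These ideals decrease, and their intersection is $\fp_i$. By Chevalley's theorem \cite[Chap.~VIII, Thm.~13]{ZS}, a decreasing sequence of ideals with zero intersection in a complete Noetherian local ring eventually lies in any given power of the maximal ideal. So $\mathfrak b_t\subset\fp_i+\widehat I^{\,e}$ for some $t$. Choose $N$ such that $\w\cdot\ba>-N$ for the finitely many $\ba\in M$ with $\omega\cdot\ba<t$.
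\end{proof}

\begin{lem}\label{lem:stable}
Put $P:=\phi_i(R)$, and assume that $\degp P$ is finitely generated. Then $P$ is $\p$-stable in each of the following cases.

\nd{\rm(a)} $\min_\p(\degp P)=\zero$.

\nd{\rm(b)} The normalization of $P$ is spanned by monomials.

\nd{\rm(c)} $\p$ is a negative degree order.
\end{lem}

\begin{proof}
Case (a) is Lemma~\ref{lem:K} (iii). In case (b), the normalization $\widetilde P$ satisfies $\degw P\subset\supp\widetilde P=\degp\widetilde P\subset\Rn(\degp P)$ for every $\w$, by Lemma~\ref{lem:cond}.

In case (c), take $f_1,\dots,f_s\in P$ whose degrees generate $\degp P$. For each $\ba\in\degp P$, fix a product $g_{\ba}$ of these elements with $\degp g_{\ba}=\ba$. Put $\sF:=\{\zero\}\cup\sG\cup\bigcup_l\supp f_l$, and let $\w\in\cW_{\sF,\p}$. Then $\w$ is negative on $\sG$, and $\degw g_{\ba}=\ba$ for all $\ba$.

Given $0\ne f\in P$, the set $E:=\{\bb\in M\mid\w\cdot\bb\ge d_\w(f)\}$ is finite. Only finitely many elements of $M$ exceed a given one for $\p$. Hence finitely many subduction steps for $\p$ produce $g=\sum c_{\ba}g_{\ba}$ with $\supp(f-g)\cap E=\emptyset$. Then $\degw f=\degw g\in\degp P$.
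\end{proof}

\section{Proofs of Theorems~\ref{thm:iff} and~\ref{thm:branch}}\label{sect:proof1}

When $\w\in\cW$ is fixed, we abbreviate $d_\w(\phi_j(p))$ to $d_j(p)$. The first lemma is a quantitative form of Kuroda's finiteness principle \cite[Lem.~4.4]{K}.

\begin{lem}\label{lem:lift}
Assume that $\phi_i$ is $o(\w)$-complete. There are $c\ge0$ and elements $q_{\ba}\in I$, indexed by $\ba\in\degw\phi_i(I)$, with the following properties.

\nd{\rm(1)} $\degw\phi_i(q_{\ba})=\ba$, and the family $(\phi_i(q_{\ba}))$ is uniform.

\nd{\rm(2)} $d_j(q_{\ba})\le\w\cdot\ba+c$ for all $j\ne i$ and all $\ba$.

\nd{\rm(3)} $d_j(q_{\ba})\le\w\cdot\ba-1$ for all $j\ne i$ and all but finitely many $\ba$.
\end{lem}

\begin{proof}
Take $p_1,\dots,p_s$ as in the definition of completeness, and put $\ba_l:=\degw\phi_i(p_l)$. By Lemma~\ref{lem:K} (i), $\degw\phi_i(R)=\sum_l\Zn\ba_l+F$ with $F$ finite. For $\bb\in F$, choose $h_{\bb}\in I\cup\{1\}$ with $\degw\phi_i(h_{\bb})=\bb$. For each $\ba\in\degw\phi_i(I)$, fix an expression $\ba=\sum_lm_l\ba_l+\bb$, and put $q_{\ba}:=h_{\bb}\prod_lp_l^{m_l}\in I$. Then (1) holds.

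Choose $\eta>0$ and $c\ge0$ with $d_i(p_l)-d_j(p_l)\ge\eta$ and $d_j(h_{\bb})-d_i(h_{\bb})\le c$ for all $l$, $\bb$ and $j\ne i$. Then $d_j(q_{\ba})\le\w\cdot\ba+c-\eta\sum_lm_l$, which gives (2) and (3).
\end{proof}

\begin{lem}\label{lem:delta}
Let $\w\in\cW$.

\nd{\rm(i)} If all $\phi_i$ are $o(\w)$-complete, then $\delta_\w<\infty$.

\nd{\rm(ii)} The set $\degw V\sm\degw\phi(I)$ has at most $\delta_\w$ elements.

\nd{\rm(iii)} If $\delta_\w<\infty$, then the branches are separated.
\end{lem}

\begin{proof}
(i) For each $i$ and $\ba\in\degw\phi_i(I)$, take $q_{\ba}$ as in Lemma~\ref{lem:lift}. Put $g_{\ba}:=\phi(q_{\ba})$ if the inequalities in (3) hold for $\ba$, and $g_{\ba}:=\phi_i(q_{\ba})$ otherwise. This is a uniform family in $V$ indexed by $\degw V$. By Lemma~\ref{lem:sub}, it spans $V/V_N$ for every $N$. All but finitely many of its members lie in $\phi(I)$, so $\delta_\w<\infty$.

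(ii) Let $f_1,\dots,f_m\in V$ have distinct degrees outside $\degw\phi(I)$, and take $N$ with $d_\w(f_l)>-N$ for all $l$. If a nontrivial linear combination of them were congruent to some $\phi(p)$ modulo $V_N$, then it would have the same degree as $\phi(p)$. This is impossible, so $m\le\delta_\w$.

(iii) Let $i\ne j$ and $D_e:=\widehat R/(\fp_i+\fp_j+\widehat I^{\,e})$. Consider the linear map
$$
V\longrightarrow D_e,\qquad\phi_1(p_1)+\dots+\phi_r(p_r)\longmapsto p_i-p_j.
$$
Its image is the maximal ideal of $D_e$, and it kills $\phi(I)$. The summands on the left have disjoint supports, so by Lemma~\ref{lem:branch} (ii) it also kills $V_N$ for large $N$. Hence $\dim_kD_e\le\delta_\w+1$ for every $e$. Therefore $\widehat R/(\fp_i+\fp_j)$ is Artinian.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:iff}$, except for {\rm(iii)}]
The first assertion follows from Lemma~\ref{lem:cond}.

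Suppose that a finite set $E\not\ni\zero$ generates $\degp\sA$. By Lemma~\ref{lem:cond}, and since $C_i$ is a face of $C$,
$$
\degp\phi_i(R)\subset C_i\cap\Rn E=\Rn(E\cap C_i).
$$
By (\ref{eq:deg}), each element of $E\cap C_i$ has the form $\degp\phi(p)=\degp\phi_i(p)$ with $p\in I$. So $\phi_i$ is $\p$-complete. Conversely, if all $\phi_i$ are $\p$-complete, then $\degp\sB\subset\Rn(\degp\sA)$ by (\ref{eq:deg}), and Lemma~\ref{lem:cond} applies. This proves (i).

The ``only if'' part of (ii) now follows from Lemma~\ref{lem:delta} (i). If $\delta_\w<\infty$, then $\degw\sB\sm\degw\sA$ is finite by Lemma~\ref{lem:delta} (ii). So each element of $\degw\sB$ has a positive multiple in $\degw\sA$, and Lemma~\ref{lem:cond} applies again.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:branch}$]
We have just seen that all $\phi_j$ are $\p$-complete. For each $j$, fix elements $p_{j,l}$ as in the definition. If $\p$ is archimedean, write $\p=o(\w)$. Otherwise, take $\w\in\cW_{\sF,\p}$, where $\sF$ contains $\zero$, all $\supp\phi(p_{j,l})$, and the finite sets given by the assumed stability. In both cases, the Laurent polynomials $\phi(p_{j,l})$ have the same degrees for $o(\w)$ as for $\p$. Hence $\phi_i$ is $o(\w)$-complete in (i), and all $\phi_j$ are $o(\w)$-complete in (ii). Assertion (ii) follows from Lemma~\ref{lem:delta} (i) and (iii).

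To prove (i), let $j\ne i$, and take $c$ and $q_{\ba}$ from Lemma~\ref{lem:lift} for $\phi_i$. Since $d_j(p_{j,1})>d_i(p_{j,1})$, some power $q$ of $p_{j,1}$ satisfies $d_j(q)>d_i(q)+c$. Apply Lemma~\ref{lem:sub} to $\phi_i(q)\in\phi_i(I)$. For each $N$, we get a linear combination $h_N$ of elements $q_{\ba}$ with $\w\cdot\ba\le d_i(q)$ such that $d_i(q-h_N)\le-N$. By Lemma~\ref{lem:lift} (2), $d_j(h_N)\le d_i(q)+c<d_j(q)$. Thus, with $\bb:=\degw\phi_j(q)$,
\begin{equation}\label{eq:key}
d_i(q-h_N)\le-N\quad\text{and}\quad\degw\phi_j(q-h_N)=\bb\qquad\text{for all }N.
\end{equation}

In particular, $q-h_1$ is nonzero and $d_i(q-h_1)<0$. So $\w$ is negative on one of the generators $\degp\phi_i(p_{i,l})$ of the cone $\Rn(\degw\phi_i(R))$. That generator is $\prec\zero$.

Finally, suppose $\fp_i=\fp_j$. By (\ref{eq:cont}), there is $e$ such that $\x^{\bb}$ occurs in no element of $\widehat\phi_j(\widehat I^{\,e})$. By Lemma~\ref{lem:branch} (ii), $q-h_N\in\fp_j+\widehat I^{\,e}$ for large $N$. This contradicts (\ref{eq:key}).
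\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:iff}$ {\rm(iii)}]
If $\degp\sA$ is finitely generated, then so is each $\degp\phi_i(R)$, by completeness and Lemma~\ref{lem:K} (i). The branches are then separated by Lemma~\ref{lem:stable} (c) and Theorem~\ref{thm:branch} (ii).

Conversely, assume that they are separated, and fix $i$. Then $\fp_i+\bigcap_{j\ne i}\fp_j$ contains some $\widehat I^{\,e}$. Given $0\ne p\in I$, choose $\widehat q\in\bigcap_{j\ne i}\fp_j$ with $\widehat q\equiv p^e\pmod{\fp_i}$, and then $q\in I$ with $q\equiv\widehat q\pmod{\widehat I^{\,N}}$. We have
$$
\phi(q)-\phi_i(p^e)=\sum_j\widehat\phi_j(q-\widehat q).
$$
Since $\bu$ is negative on $\sG$, (\ref{eq:cont}) shows that for large $N$ all exponents on the right are $\prec\degp\phi_i(p^e)$. Hence $e\degp\phi_i(p)\in\degp\sA$. We conclude by (\ref{eq:deg}) and Lemma~\ref{lem:cond}.
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:normal}$]
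If $R$ is normal, then $\widehat R$ is a domain because $R$ is excellent \cite[\S32]{Mat}. If $\widehat R$ is a domain, then all $\fp_i$ are zero by Lemma~\ref{lem:branch} (i). Now apply Theorem~\ref{thm:branch} (i) and Lemma~\ref{lem:stable} (b), (c).
\end{proof}

\section{Proof of Theorem~\ref{thm:glue}}\label{sect:proof2}

By a {\it point} of a $k$-algebra we mean a $k$-homomorphism $z$ from it to an algebraically closed field $L$ carrying a non-archimedean absolute value that is trivial on $k$. Two points that are compared have the same target $L$. Once generators $f_1,\dots,f_s$ of the algebra and numbers $\rho_1,\dots,\rho_s>0$ are fixed, we call $z$ {\it bounded} if $|z(f_l)|\le\rho_l$ for all $l$.

The main step is to show that, in positive characteristic, an element which is nearly constant on the fibers of a finite map has a power which nearly descends.

\begin{lem}[Descent]\label{lem:descent}
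Let $\operatorname{char}k>0$, and let $A\subset B$ be any finite extension of finitely generated $k$-algebras. Fix generators $f_l$ of $B$ and numbers $\rho_l>0$. Let $f\in B$ and $\lambda>0$. Assume that, whenever points $z,z'$ of $B$ agree on $A$ and $z$ is bounded,
\begin{equation}\label{eq:hyp}
z'\text{ is bounded},\qquad|z(f)|\le\lambda,\qquad|z(f)-z'(f)|<\lambda.
\end{equation}
Then there are $m\ge1$ and $g\in A$ with $|z(g-f^m)|<\lambda^m$ for every bounded point $z$.
\end{lem}

\begin{proof}
We use induction on $\dim A$, starting with the zero ring, for which there is nothing to prove. Points kill nilpotents, so we may assume that $A$ and $B$ are reduced. Let $\widetilde A$ be the normalization of $A$.

\smallskip
{\it Case 1: $B=\widetilde A$.} The conductor $\fc$ contains a nonzerodivisor of $A$, so the induction hypothesis applies to $A/\fc\subset B/\fc$. We obtain $m\ge1$ and $g\in A$ such that $h:=g-f^m$ satisfies $|z(h)|<\lambda^m$ at every bounded point vanishing on $\fc$.

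For $b\in B$, let $\|b\|$ be the infimum of $\max\{\prod_l\rho_l^{\alpha_l}\mid c_\alpha\ne0\}$ over all congruences $b\equiv\sum_\alpha c_\alpha\prod_lf_l^{\alpha_l}\pmod\fc$ with $c_\alpha\in k$, where $\max\emptyset:=0$. This is a submultiplicative seminorm on $B/\fc$. The spectral radius formula \cite[Thm.~1.3.1]{Ber}, applied to the separated completion, says that $\lim_q\|h^q\|^{1/q}$ is the {\it maximum} of $|h|$ over the multiplicative seminorms $|\cdot|\le\|\cdot\|$. (If the completion is zero, then $\|h\|=0$.) Each such seminorm comes from a bounded point vanishing on $\fc$. Hence $\|h^q\|<\lambda^{mq}$ for some power $q$ of the characteristic.

Thus there is $h'\in B$ with $h'\equiv h^q\pmod\fc$ and $|z(h')|<\lambda^{mq}$ for {\it all} bounded points $z$ of $B$. Since $h^q=g^q-f^{mq}$, the element $f^{mq}+h'$ lies in $g^q+\fc\subset A$. It has the required property for the exponent $mq$.

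\smallskip
{\it Case 2: $B$ is arbitrary.} Write $\widetilde A=\prod_jA_j$ with normal domains $A_j$. For each $j$, choose a prime of $B$ over the corresponding minimal prime of $A$. Its residue field $L_j$ is a finite extension of the field of fractions $K_j$ of $A_j$. Let $e$ be a common multiple of the degrees $[L_j:K_j]$. For $b\in B$, let $\chi_b\in\widetilde A[T]$ be the monic polynomial of degree $e$ whose $j$th component is a power of the characteristic polynomial of $b$ on $L_j$ over $K_j$.

For each point $\zeta$ of $\widetilde A$, there are points $z_1,\dots,z_e$ of $B$, agreeing with $\zeta$ on $A$, such that
\begin{equation}\label{eq:chi}
\zeta(\chi_b)=\prod_{\nu=1}^e(T-z_\nu(b))\qquad\text{for all }b\in B.
\end{equation}
Indeed, $\zeta$ factors through some $A_j$. Extend it to the integral closure of $A_j$ in $\overline{K_j}$, and compose with the $K_j$-embeddings $L_j\to\overline{K_j}$, suitably repeated.

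Call $\zeta$ {\it good} if a point of $B$ agreeing with it on $A$ is bounded. By (\ref{eq:hyp}), all such points are then bounded. By (\ref{eq:chi}), $\zeta$ is good if and only if, for all $l$ and $\nu$, the coefficient of $T^{e-\nu}$ in $\zeta(\chi_{f_l})$ has absolute value at most $\rho_l^\nu$. Each element of $A$ has uniformly bounded absolute value on the good points, and by integrality so does each element of $\widetilde A$. Add generators of $\widetilde A$, with sufficiently large bounds, to the coefficients of the $\chi_{f_l}$. For this system of generators and bounds, the bounded points of $\widetilde A$ are exactly the good ones.

Put $\widetilde f:=(-1)^e\chi_f(0)$, so that $\zeta(\widetilde f)=\prod_\nu z_\nu(f)$. If $\zeta$ is good and a point $z$ of $B$ agrees with it on $A$, then (\ref{eq:hyp}) gives
\begin{equation}\label{eq:norm}
|\zeta(\widetilde f)|\le\lambda^e\quad\text{and}\quad|\zeta(\widetilde f)-z(f)^e|<\lambda^e.
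\end{equation}
Hence $\widetilde f$ and $\lambda^e$ satisfy (\ref{eq:hyp}) for the extension $A\subset\widetilde A$. Case 1 gives $m$ and $g\in A$ with $|\zeta(g-\widetilde f^{\,m})|<\lambda^{em}$ for all good $\zeta$. Every bounded point $z$ of $B$ agrees on $A$ with some point $\zeta$ of $\widetilde A$, which is good. By (\ref{eq:norm}), we get $|z(g-f^{em})|<\lambda^{em}$.
\end{proof}

Return to the setting of Theorem~\ref{thm:glue}, and assume that $\degp B$ is finitely generated. Choose $f_1,\dots,f_s\in B$ with $\rinp f_l=\x^{\ba_l}$, where $\ba_1,\dots,\ba_s\ne\zero$ generate $\degp B$. For $\ba\in\degp B$, fix a product $g_{\ba}$ of the $f_l$ of degree $\ba$. Since $\p$ is a monomial order, the $g_{\ba}$ form a basis of $B$. The products $g_{\ba}(\x)g_{\bb}(\y)$ form a basis of $B\otimes_kB$ with distinct initial forms $\x^{\ba}\y^{\bb}$.

Taking the homogeneous part of an equation of integral dependence, we see that (P3) is equivalent to the following statement for all $\ba\in\degp B$:
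\begin{equation}\label{eq:H}
H(\x^{\ba},\y^{\ba})\in\Inp\fd\quad\text{for some binary form $H(X,Y)$ that is monic in $Y$}.
\end{equation}
Both (P2) and (\ref{eq:H}) need only be checked for $\ba=\ba_1,\dots,\ba_s$.

When $\p=o(\w)$, we put $\rho_l:=\exp d_\w(f_l)>1$. A point $z$ of $B$ is then bounded if and only if $|z(f)|\le\exp d_\w(f)$ for all $f\in B$.

\begin{lem}\label{lem:sat}
Let $\p=o(\w)$, and assume {\rm(P3)}. Let $z,z'$ be points of $B$ that agree on $A$, with $z$ bounded. Then $z'$ is bounded. Moreover, if {\rm(\ref{eq:H})} holds for $\ba=\ba_l$ and a form $H$ of degree $m$, then $|H(z(f_l),z'(f_l))|<\rho_l^m$.
\end{lem}

\begin{proof}
Let $\gamma\ge1$ be the least number such that $|z'(f_l)|\le\rho_l^\gamma$ for all $l$. Take $l$ and $H$ as in the statement, and $F\in\fd$ with $\Inp F=H(\x^{\ba_l},\y^{\ba_l})$. Then $F-H(f_l(\x),f_l(\y))$ is a linear combination of products $g_{\ba}(\x)g_{\bb}(\y)$ with $\ba+\bb\prec m\ba_l$. Since $z\otimes z'$ kills $\fd$, it follows that
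$$
|H(z(f_l),z'(f_l))|<\rho_l^{\gamma m}.
$$
If $\gamma>1$, choose $l$ with $|z'(f_l)|=\rho_l^\gamma>|z(f_l)|$. As $H$ is monic in $Y$, the left side then equals $\rho_l^{\gamma m}$, a contradiction. So $\gamma=1$, and both assertions follow.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{thm:glue}$]
The conductor is a nonzero ideal of $B$ contained in $A$, so Lemma~\ref{lem:cond} is available.

(i) Assume (P1). Then $\degp B$ is finitely generated, and for $\zero\ne\ba\in\degp B$ there is $g\in A$ with $\rinp g=\x^{m\ba}$ for some $m\ge1$. The initial form of $g(\x)-g(\y)\in\fd$ is $\x^{m\ba}-\y^{m\ba}$. This proves (P2). If (P2) holds, then (\ref{eq:H}) holds with a power of $Y^m-X^m$.

(ii) Assume (P2), and fix $l$. Raising to a power of the characteristic, we find $m$ with $\y^{m\ba_l}-\x^{m\ba_l}\in\Inp\fd$. By Lemma~\ref{lem:sat} with $H=Y^m-X^m$, the hypothesis (\ref{eq:hyp}) holds for $f=f_l^m$ and $\lambda=\rho_l^m$. So Lemma~\ref{lem:descent} gives $m'\ge1$ and $g\in A$ with $|z(g-f_l^{m'})|<\rho_l^{m'}$ for all bounded $z$. Take for $z$ the inclusion of $B$ in $\overline{k(\x)}$, with an absolute value extending $\exp d_\w$. Then $d_\w(g-f_l^{m'})<d_\w(f_l^{m'})$, so $\degp g=m'\ba_l$. As this holds for every $l$, Lemma~\ref{lem:cond} gives (P1).

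(iii) Assume (P3), and take $H$ as in (\ref{eq:H}). By symmetry, $H(\y^{\ba},\x^{\ba})\in\Inp\fd$ as well. Let $\xi,\eta$ be the values of $\x^{\ba},\y^{\ba}$ under a $k$-homomorphism $B^*/\Inp\fd\to\overline k$. Then $H(\xi,\eta)=H(\eta,\xi)=0$. So either $\xi=\eta=0$, or both are nonzero and $\eta/\xi$ is a root of $H(1,Y)$. The finitely many nonzero roots of $H(1,Y)$ are $m$th roots of unity for a common $m$. Hence $\xi^m=\eta^m$ in all cases, and the Nullstellensatz gives (P2).
\end{proof}

\begin{proof}[Proof of Corollary~$\ref{cor:some}$]
Necessity is Theorem~\ref{thm:glue} (i). Suppose that (P2) holds for $\p$. Its validity for $\ba_1,\dots,\ba_s$ is witnessed by the initial forms of finitely many elements of $\fd$. By Lemma~\ref{lem:K} (ii) and (iii), there is $\w\in\cW$ with positive entries such that $\degw B=\degp B$ and these initial forms are unchanged. So (P2) holds for $o(\w)$, and Theorem~\ref{thm:glue} (ii) applies.
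\end{proof}

\begin{rem}\label{rem:K}
Suppose $\sB\subset\kx$. Then $\sA\subset\sB$ violates (P3) for every monomial order, over any field. Otherwise, as in the last proof, (P3) would hold for some archimedean monomial order $o(\w)$. Define $\pi_i:\sB\to R$ by keeping the terms with exponents in $C_i$ and applying $\phi_i^{-1}$. These homomorphisms agree on $\sA$. The point $\phi_1\pi_1:\sB\to\overline{k(\x)}$ is bounded, and hence so is $\phi_1\pi_2$ by Lemma~\ref{lem:sat}. Evaluating it at $\phi_2(p)$ gives $d_\w(\phi_1(p))\le d_\w(\phi_2(p))$ for $0\ne p\in I$. By symmetry equality holds, contradicting $C_1^\circ\cap C_2^\circ=\emptyset$.
\end{rem}

\section{Examples}\label{sect:ex}

In Example~\ref{ex:mixed} and in the proof of Theorem~\ref{thm:counter}, we take $r=2$, $U=\emptyset$ and $C=(\Rn)^n$. The faces $C_1$ and $C_2$ are spanned by the first and the last $n/2$ unit vectors. Then $\sB=\phi_1(R)\otimes_k\phi_2(R)$, so $\degp\sB=\degp\phi_1(R)+\degp\phi_2(R)$.

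The first example shows that finite generation can occur when the degrees have both signs. It also shows that separation of the branches is not sufficient for all archimedean orders.

\begin{example}\label{ex:mixed}
Let $I$ be the ideal of $k[u,v]$ of polynomials vanishing at $(0,0)$ and $(0,1)$, and let $R:=k\oplus I$. Put $\phi_1(p):=p(x_1,x_2)$ and $\phi_2(p):=p(x_3,1+x_4)$. The two branches come from the two glued points, and are separated. Since $u,v(v-1)\in I$, we have $\Rn(\degw\phi_i(R))=C_i$, so $\degw\sB$ is finitely generated for every $\w=(w_1,\dots,w_4)\in\cW$. We claim that $\degw\sA$ is finitely generated if and only if $w_2<0$ and $w_4<0$.

If $w_2,w_4<0$ and $N$ is large, then the images under $\phi$ of
$$
u(1-v)^N,\quad v(1-v)^N,\quad uv^N,\quad(v-1)v^N
$$
have degrees $\e_1,\e_2,\e_3,\e_4$. Suppose now that $w_2>0$, the case $w_4>0$ being symmetric. If $\degw\phi(p)=m\e_1$, then the coefficient of $u^m$ in $p$ is a nonzero constant. So $x_3^m$ occurs in $\phi(p)$, and $w_1>w_3$. If $\degw\phi(p)=m\e_3$, then some $x_1^mx_2^j$ occurs in $\phi(p)$, and $w_3>w_1$. Thus $\phi_1$ and $\phi_2$ are not both complete.
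\end{example}

The next example shows that both hypotheses of Theorem~\ref{thm:glue} (ii) are needed.

\begin{example}\label{ex:char}
Let $B:=k[x_1,x_2]$, $h:=(x_2-x_1^2)(x_2-x_1^2-x_1)$ and $A:=k[x_1]+hB$. The extension $A\subset B$ is finite and birational, and every $f\in A$ satisfies $f(t,t^2)=f(t,t^2+t)$.

Condition (P2) holds for every monomial order. Indeed, $x_1-y_1\in\fd$. At a zero of $\fd$ with $x_2\ne y_2$, the equations $h(\x)=h(\y)$ and $x_2h(\x)=y_2h(\y)$ force $\{x_2,y_2\}=\{x_1^2,x_1^2+x_1\}$. So $\sqrt\fd$ contains
$$
(x_2-y_2)\bigl((x_2-y_2)^2-x_2\bigr)\bigl((x_2-y_2)^2-y_2\bigr),
$$
whose initial form is $(x_2-y_2)^5$. Hence, in positive characteristic, $A$ has a finite SAGBI basis for every archimedean monomial order.

By Lemma~\ref{lem:cond}, (P1) requires some $f\in A$ with $\rinp f=x_2^m$ and $m\ge1$. There is no such $f$ in either of the following cases.

(a) $\p$ is lexicographic with $x_1\succ x_2$. Then $f\in k[x_2]$, and $f(t^2)-f(0)$ and $f(t^2+t)-f(0)$ vanish to different orders at $t=0$.

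(b) $\operatorname{char}k=0$ and $x_2\prec x_1^2$. Every other monomial $x_1^ax_2^b$ of $f$ satisfies $x_2^{a+2b}\preceq(x_1^ax_2^b)^2\prec x_2^{2m}$, so $a+2b<2m$. Hence $f(t,t^2+t)-f(t,t^2)$ has leading term $mt^{2m-1}\ne0$.
\end{example}

Finally, we construct the example of Theorem~\ref{thm:counter}. The order will first measure vanishing along an irreducible curve with many branches at the origin. The maps $\phi_1$ and $\phi_2$ select two of these branches, and the remaining ones shrink the cones of degrees.

\begin{proof}[Proof of Theorem~$\ref{thm:counter}$]
{\it Step 1: lines.} Choose bases $v_0,\dots,v_3$ and $v_0',\dots,v_3'$ of $k^4$ such that $(kv_0+kv_j)\cap(kv_0'+kv_l')=0$ for all $j,l\in\{1,2,3\}$. Let $u_0,\dots,u_3$ and $u_0',\dots,u_3'$ be the dual coordinates, $D$ the polynomial ring that they generate, and $\fm$ the ideal of the origin. Let $\fw$ and $\fw'$ be the ideals of $\bigcup_j(kv_0+kv_j)$ and $\bigcup_j(kv_0'+kv_j')$. Fix $s\ge1$ such that $\fm^s$ is contained in both $\fw+(\fw')^4$ and $\fw'+\fw^4$. Take distinct $c_1,\dots,c_s\in k^*$, and put
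$$
\Sigma:=\{v_0,\ v_0',\ v_0+c_\nu v_j,\ v_0'+c_\nu v_j'\mid1\le\nu\le s,\ 1\le j\le3\}.
$$
These vectors are pairwise linearly independent. Let $\fl_v$ be the ideal of the line $kv$, and put $\fa_m:=\bigcap_{v\in\Sigma}\fl_v^m$.

Suppose that $u_0^{a_0}\cdots u_3^{a_3}$ occurs in $f\in\fa_m$, and that $a_1+a_2+a_3=m$. Then
\begin{equation}\label{eq:cone}
0\le sa_j\le a_0\qquad(j=1,2,3).
\end{equation}
To see this for $j=1$, we may assume that $f$ is homogeneous. The coefficient of $u_2^{a_2}u_3^{a_3}$ in $f$ is then a nonzero form in $u_0,u_1$ of degree $a_0+a_1$. It is divisible by $(u_1-cu_0)^{a_1}$ for each $c\in\{0,c_1,\dots,c_s\}$, so $a_0\ge sa_1$. The cone (\ref{eq:cone}) is generated by the exponents $\ba_E$ of the monomials $u_0^s\prod_{j\in E}u_j$, where $E\subset\{1,2,3\}$.

By the choice of $s$, there is a form $g\in(\fw')^4$ of degree $s$ with
$$
g\equiv u_0^s+\sum_{j=1}^3\Bigl(\prod_{\nu=1}^s(u_0-u_j/c_\nu)-u_0^s\Bigr)\pmod\fw.
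$$
It takes the value $1$ at $v_0$, and vanishes at all $v_0+c_\nu v_j$. Hence $f_E:=g\prod_{j\in E}u_j$ satisfies
\begin{equation}\label{eq:fE}
f_E\in\fa_{|E|}\cap\fl_{v_0'}^4,\qquad f_E\equiv u_0^s\prod_{j\in E}u_j\pmod{\fl_{v_0}^{|E|+1}}.
\end{equation}

\smallskip
{\it Step 2: joining the lines into one curve.} Put $N:=\#\Sigma$. Forms of any degree $\ge N$ take arbitrary values on $\Sigma$. Choose distinct $t_v\in k$ for $v\in\Sigma$. By the Chinese remainder theorem, there is $\gamma\in k[t]^4$ with $\gamma(t_v+t)\equiv tv\pmod{t^N}$ for all $v$, and with no zeros in $\overline k$ other than the $t_v$. Interpolating degree by degree, we find a polynomial map $\Theta=(\Theta_0,\dots,\Theta_3):k^4\to k^4$ with
$$
\Theta_l\equiv u_l\pmod{\fm^N},\qquad\Theta(tv)=\gamma(t_v+t)\quad(v\in\Sigma).
$$
Put $R:=k[\Theta_0,\dots,\Theta_3]$ and $I:=R\cap\fm$. Then $R$ is a polynomial ring, and $\widehat R$ is the $\fm$-adic completion of $D$.

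Let $\fq$ be the kernel of the finite homomorphism $R\to k[t]$ given by $\gamma$. We have $k[t]\otimes_R\widehat R=\prod_vk[[t-t_v]]$, and the map from $\widehat R$ to the $v$th factor is restriction to the line $kv$. By flatness, $\fq\widehat R=\bigcap_v\fl_v\widehat R$. So the localization of $\widehat R$ at $\fl_v\widehat R$ is faithfully flat over $R_\fq$, and $\fq$ generates its maximal ideal. It follows that the symbolic powers of $\fq$ satisfy
\begin{equation}\label{eq:symb}
\fq^{(m)}=R\cap\fl_v^m\qquad\text{for every }v\in\Sigma.
\end{equation}
For $m\ge1$, flatness also shows that $\fq^{(m)}\widehat R$ and $\fq\widehat R$ have the same associated primes \cite[Thm.~23.2]{Mat}. Hence $\fq^{(m)}\widehat R=\bigcap_v\fl_v^m\widehat R\supset\fa_m$. Therefore, for each $E$, there is $p_E\in\fq^{(|E|)}\cap I$ with $p_E\equiv f_E\pmod{\fm^{s+4}}$, where $\fq^{(0)}:=R$.

\smallskip
{\it Step 3: the order.} Define $\phi_1$ by $u_l\mapsto x_{l+1}$ and $\phi_2$ by $u_l'\mapsto x_{l+5}$, for $l=0,\dots,3$. Write exponents as $(\ba,\bb)\in\Z^4\times\Z^4$, with entries indexed from $0$. Let $\p$ first compare $-\sum_{j=1}^3(a_j+b_j)$, then $-(a_0+b_0)$, and break the remaining ties lexicographically.

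If $p\in\fq^{(m)}\sm\fq^{(m+1)}$, then $p\in\fa_m\sm\fl_{v_0}^{m+1}$ by (\ref{eq:symb}). So $\degp\phi_1(p)=(\ba,\zero)$ with $a_1+a_2+a_3=m$, and $\ba$ satisfies (\ref{eq:cone}). Thus $\degp\phi_1(R)$ lies in the cone generated by the vectors $(\ba_E,\zero)$.

By (\ref{eq:symb}), every exponent $(\ba,\bb)$ of $\phi(p_E)$ has $\sum_{j=1}^3(a_j+b_j)\ge|E|$. By (\ref{eq:fE}), those attaining equality are $(\ba_E,\zero)$ and possibly some of total degree at least $s+4$. The latter have $a_0+b_0>s$. Hence $\degp\phi(p_E)=\degp\phi_1(p_E)=(\ba_E,\zero)$, and $\phi_1$ is $\p$-complete. By symmetry, so is $\phi_2$. By Lemma~\ref{lem:K} (i), both $\degp\phi_i(R)$ are finitely generated, and hence so is $\degp\sB$. Theorem~\ref{thm:iff} (i) completes the proof.
\end{proof}

\end{document}
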